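# A short proof of the differential system for the Potts model on planar maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernardi and Bousquet-Mélou proved that the Potts generating function of planar maps is characterized by an explicit differential system, and is differentially algebraic. We derive their theorem directly from Tutte's deletion–contraction equation. The number $q$ of colours remains an indeterminate throughout, and every calculation can be done by hand. The method also gives their companion theorem on triangulations. It yields differential equations of order at most 3 for maps and at most 2 for triangulations, where orders 5 and 4 had been predicted.

## 1. Introduction

All maps are planar and rooted, and the map with one vertex and no edge is included. The Potts polynomial $\mathcal P_M(q,\nu)$ counts the $q$-colourings of the vertices of $M$, with weight $\nu$ per monochromatic edge. Write $\mathrm v(M)$ and $\mathrm e(M)$ for the numbers of vertices and edges, and set
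$$M_1=\frac1q\sum_M \mathcal P_M(q,\nu)\,w^{\mathrm v(M)}t^{\mathrm e(M)}.$$
Let $k=\mathbb Q[q,\nu,w]$, with fraction field $K$. Put
$$\beta=\nu-1,\qquad \delta=q\nu+\beta^2,\qquad c=\nu+1-w(q+2\beta),\qquad m=t^2M_1,$$
$$D(t,x)=\delta x^2-q(\nu+1)x+q+\beta(q-4)(qw+\beta)t .$$
Subscripts $x$ and $t$ denote partial derivatives. The symbols $P_j,Q_j,R_j$ denote the coefficients of $x^j$ in $P,Q,R$.

**Theorem 1** (Bernardi and Bousquet-Mélou [2, Theorem 1]).

(a) *There is a unique triple $(P,Q,R)$ of polynomials in $x$, of degrees $4,2,2$ and with coefficients in $k[[t]]$, such that*
$$P_4=1,\qquad R_2=c,\qquad P(0,x)=x^2(x-1)^2,\qquad Q(0,x)=x(x-1), \tag{1}$$
$$\frac1Q\,\frac{\partial}{\partial t}\left(\frac{Q^2}{PD^2}\right)=\frac1R\,\frac{\partial}{\partial x}\left(\frac{R^2}{PD^2}\right). \tag{2}$$

(b) *The series $m=t^2M_1$ satisfies*
$$12\delta m+P_3^2/4+2ctP_3-P_2+2Q_0=4t\bigl(1+w(3\beta+q)\bigr), \tag{3}$$
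$$2\delta m'+cP_3/2-R_1=2+2\beta w. \tag{4}$$

(c) *Each of $M_1,P_j,Q_j,R_j$ is differentially algebraic: it satisfies a non-trivial polynomial differential equation in $t$ over $K$.*

### Previous work

To my knowledge, the only previous proof is the original one in [1, 2]. It extends Tutte's work on properly coloured triangulations [10], and the recent paper [4] still builds on it. It has five stages.

1. For $q=2+2\cos(2\pi/n)$, a "theorem of invariants" gives an equation involving the $n$th Chebyshev polynomial [1].
2. One constructs $n-2$ double roots of an auxiliary polynomial of degree $2n$, and factors them out.
3. Uniqueness and polynomiality of the coefficients rely on four determinants of size 7 or 8, found by computer algebra.
4. The result is extended to all $q$ by interpolation.
5. Part (c) follows from an approximation theorem of Denef and Lipshitz [5].

### What is new

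The proof in Sections 2–5 uses none of these stages. Its only input is Tutte's deletion–contraction equation, whose derivation we recall.

One substitution in that equation produces two series $\sigma,\rho$ with $\beta^2\sigma^2-q\beta\sigma\rho+q\rho^2=D$. The polynomial $P$ records their four branch points, and
$$Q=\sqrt P\,(\rho\sigma_x-\sigma\rho_x),\qquad R=\sqrt P\,(\rho\sigma_t-\sigma\rho_t).$$
Equation (2) then says that the mixed derivatives of $\sigma/\rho$ commute.

Sections 6 and 7 are complements and are not needed for Theorem 1. They give the order bounds and the theorem on triangulations.

### Ideas taken from elsewhere

The series $I$ below is the first invariant of [1], following Tutte. Commuting mixed derivatives is also the last step towards (2) in [2]. A change of variables relating the Potts model to the $O(n)$ model appears in Eynard and Bonnet [6].

Our series $S$ and $U$ are formal counterparts of the pairs of resolvents used in the analytic treatments [3, 8]. Forming bilinear combinations that have no branch cut is a classical device for the $O(n)$ model [7]. No result of these analytic papers is used.

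## 2. From Tutte's equation to a conic

Let $F=F(u,y)\in k[u,y][[t]]$ count maps with weight $q^{-1}\mathcal P_M\,w^{\mathrm v(M)-1}t^{\mathrm e(M)}$, where $u$ and $y$ mark the degrees of the root vertex and the root face. Thus $M_1=wF(1,1)$. Tutte's equation ([9]; see also [1, Proposition 1]) is
$$\begin{aligned}F=1&+uywt\,\bigl(qy+\beta(y-1)\bigr)F\,F(1,y)+uyt\,(\nu u-1)F\,F(u,1)\\&+\beta uywt\,\frac{uF-F(1,y)}{u-1}+uyt\,\frac{yF-F(u,1)}{y-1}.\end{aligned}\tag{5}$$

We recall why it holds. Maps whose root edge is a bridge contribute $(q+\beta)uy^2wt\,F\,F(1,y)$. Those whose root edge is a loop contribute $\nu u^2yt\,F\,F(u,1)$. For any other root edge $e$, use $\mathcal P_M=\mathcal P_{M\setminus e}+\beta\mathcal P_{M/e}$. A root edge can be inserted in a root face of degree $j$ in $j+1$ ways, giving root face degrees $1,\dots,j+1$. After discarding the loops, the deletion terms sum to the first expression below. Dually, the contraction terms sum to the second:
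$$uyt\left(\frac{yF-F(u,1)}{y-1}-F\,F(u,1)\right),\qquad \beta uywt\left(\frac{uF-F(1,y)}{u-1}-F\,F(1,y)\right).$$
Adding these contributions gives (5).

### Rewriting the equation

Put $u=1/(1-r)$ and $y=1/(1-s)$, and define
$$H(r,s)=uyF(u,y),\qquad A(s)=wt\,H(0,s),\qquad B(r)=t\,H(r,0).$$
Term by term, (5) becomes
$$(1-r)(1-s)H=1+(q+\beta s)AH+(\beta+r)BH+\beta\,\frac{wtH-A}{r}+\frac{tH-B}{s}.$$
Set
$$I(s)=s+\frac ts+qA(s),\qquad J(r)=r+\frac{\beta wt}{r}+\beta B(r).$$
Multiplying by $rs$ and rearranging gives the following identity in $k[[r,s,t]]$:
$$rs\,\bigl(1-I(s)-J(r)\bigr)\,H=(1-rsH)\,\bigl(rs-\beta sA(s)-rB(r)\bigr). \tag{6}$$

### The substitution

We work in the integral domain
$$\Lambda=k\bigl[x,\tfrac1x,\tfrac1{1-x}\bigr][[t]].$$
For $\xi\in\{0,1\}$, let $\Lambda_\xi$ be the subring of series whose coefficients have no pole at $x=\xi$. Both subrings are stable under $\partial_x$ and $\partial_t$, and
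$$\Lambda_0\cap\Lambda_1=k[x][[t]].$$
Multiplying an element of $\Lambda$ by a non-zero element of $k$ does not affect whether it lies in $\Lambda_\xi$.

We solve $I(S)=x$ and $J(\beta U)=1-x$, that is,
$$xS=t+S^2+qSA(S),\qquad (1-x)U=wt+\beta U^2+\beta UB(\beta U). \tag{7}$$
Since $A$ and $B$ are multiples of $t$, these equations determine, one coefficient at a time, series
$$S\in t\,k[\tfrac1x][[t]]\subset\Lambda_1,\qquad U\in t\,k[\tfrac1{1-x}][[t]]\subset\Lambda_0 .$$

At $(r,s)=(\beta U,S)$, the left side of (6) vanishes and $1-rsH$ is invertible. Hence $SU=SA(S)+UB(\beta U)$. Multiplying by $q\beta$ and eliminating $A$ and $B$ with (7), we get
$$\beta(S^2+qSU+qU^2)-\beta xS-q(1-x)U=-(qw+\beta)t. \tag{8}$$

Let $\Phi(X_1,X_2)=\beta^2X_1^2-q\beta X_1X_2+qX_2^2$. Expanding gives, for any $X_1,X_2$,
$$\begin{aligned}&\Phi(X_1-2S-qU,\;X_2-\beta S-2\beta U)\\&\qquad=\Phi(X_1,X_2)+\beta(4-q)\bigl[\beta(S^2+qSU+qU^2)-\beta X_1S-qX_2U\bigr].\end{aligned}\tag{9}$$
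Define
$$\sigma=x-2S-qU,\qquad \rho=1-x-\beta S-2\beta U .$$
Since $\Phi(x,1-x)=D(0,x)$, equations (8) and (9) give the key identity
$$\beta^2\sigma^2-q\beta\sigma\rho+q\rho^2=D. \tag{10}$$

The series $S$ cancels in $\lambda=\rho-\beta\sigma/2$, and $U$ cancels in $\mu=\beta\sigma-q\rho/2$. Completing the square in (10) in two ways gives
$$D=q\lambda^2+\beta^2(1-q/4)\,\sigma^2=\mu^2+q(1-q/4)\,\rho^2 .$$
Therefore
$$\lambda,\ \sigma^2\in\Lambda_0,\qquad\qquad \mu,\ \rho^2\in\Lambda_1. \tag{11}$$

## 3. Existence, and the formulas for $M_1$

### The polynomial $P$

The series $\sigma^2=x^2+O(t)$ lies in $\Lambda_0$, so it has a Weierstrass factorization
$$\sigma^2=p_0h_0^2 .$$
Here $h_0\in1+t\Lambda_0$, and $p_0=x^2+O(t)$ is a monic quadratic polynomial in $x$ over $k[[t]]$. Indeed, for $n\ge1$ the coefficient of $t^n$ in this equation reads
$$[t^n]p_0+2x^2\,[t^n]h_0=f,$$
where $f\in k[x,\frac1{1-x}]$ is known by induction. It suffices to take $[t^n]p_0=f(0)+f'(0)x$.

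In the same way, $\rho^2=p_1h_1^2$, where $h_1\in1+t\Lambda_1$ and $p_1=(x-1)^2+O(t)$ is a monic quadratic polynomial. Put
$$P=p_0p_1,\qquad Y=-\frac{\sigma\rho}{h_0h_1}.$$
Then $Y^2=P$ and $Y=x(x-1)+O(t)$.

The series $\sigma/h_0$ is the square root of $p_0$ that equals $x$ at $t=0$. It is thus given by the binomial series $x\,(p_0/x^2)^{1/2}$, and lies in $\Lambda_1$. Likewise $\rho/h_1\in\Lambda_0$. Hence
$$Y/\sigma\in\Lambda_0,\qquad Y/\rho\in\Lambda_1. \tag{12}$$

We record one fact for later use. From $S=t/x+O(t^2)$ and $U=wt/(1-x)+O(t^2)$ we get $\sigma^2|_{x=0}=-4t+O(t^2)$ and $\rho^2|_{x=1}=-4\beta wt+O(t^2)$. So, for $\xi\in\{0,1\}$,
$$P(t,\xi)=\pi_\xi\, t+O(t^2),\qquad\text{with }\ \pi_0=-4,\quad \pi_1=-4\beta w. \tag{13}$$

### The polynomials $Q$ and $R$

Define
$$Q=Y(\rho\sigma_x-\sigma\rho_x),\qquad R=Y(\rho\sigma_t-\sigma\rho_t).$$
Let $\partial$ be $\partial_x$ or $\partial_t$, and let $W=\rho\,\partial\sigma-\sigma\,\partial\rho$. Substituting $\rho=\lambda+\beta\sigma/2$, or $\beta\sigma=\mu+q\rho/2$, gives
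$$\sigma W=\tfrac12\lambda\,\partial(\sigma^2)-\sigma^2\,\partial\lambda,\qquad \beta\rho W=\rho^2\,\partial\mu-\tfrac12\mu\,\partial(\rho^2). \tag{14}$$
By (11), $\sigma W\in\Lambda_0$ and $\rho W\in\Lambda_1$. By (12), $YW$ lies in both rings. Hence
$$Q,\ R\in k[x][[t]].$$
At $t=0$ we have $\sigma=x$ and $\rho=1-x$, so $Q(0,x)=x(x-1)$.

### The differential equation

Let $z=\sigma/\rho$ and $\varphi(z)=\beta^2z^2-q\beta z+q$. By (10), $D=\rho^2\varphi(z)$, so
$$\frac{Q}{YD}=\frac{z_x}{\varphi(z)},\qquad \frac{R}{YD}=\frac{z_t}{\varphi(z)} .$$
Since $z_{xt}=z_{tx}$, it follows that
$$\frac{\partial}{\partial t}\left(\frac{Q}{YD}\right)=\frac{\partial}{\partial x}\left(\frac{R}{YD}\right). \tag{15}$$
Multiplying by $2/(YD)$ gives (2).

### Expansion at $x=\infty$

Here $O(x^{-j})$ denotes a series in $t$ all of whose coefficients are $O(x^{-j})$. Since $tA(0)=wtB(0)=m$, equations (7) give
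$$S=\frac tx+\frac{qm}{x^2}+O(x^{-3}),\qquad U=-\frac{wt}{x}+\frac{\beta m-wt}{x^2}+O(x^{-3}).$$
Therefore
$$\sigma=x+\frac ax+O(x^{-2}),\qquad \sigma+\rho=1-\frac{ct}{x}+\frac b{x^2}+O(x^{-3}),$$
where
$$a=(qw-2)t,\qquad b=(q+2\beta)wt-2\delta m .$$
Replacing $\rho$ by $\sigma+\rho$ does not change $W$, so
$$\frac QY=1-\frac{2ct}x+\frac{3b-a}{x^2}+O(x^{-3}),\qquad \frac RY=c+\frac{a'-b'}{x}+O(x^{-2}).$$
Finally, $Y=\sqrt P=x^2+\frac12P_3\,x+\bigl(\frac12P_2-\frac18P_3^2\bigr)+O(x^{-1})$.

Multiplying out, we see that $Q$ and $R$ have degree 2 in $x$, with
$$Q_2=1,\qquad Q_1=\tfrac12P_3-2ct,\qquad R_2=c, \tag{16}$$
$$Q_0=\tfrac12P_2-\tfrac18P_3^2-ctP_3+3b-a,\qquad R_1=\tfrac12cP_3+a'-b' .$$
The last two equations are (3) and (4). We have thus constructed a triple with coefficients in $k[[t]]$ that satisfies (1)–(4).

## 4. Uniqueness

After clearing denominators, (2) reads
$$D\,(QP_t-RP_x)=2PZ,\qquad\text{where }\ Z=(Q_t-R_x)D-QD_t+RD_x. \tag{17}$$
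Put $e=x(x-1)$ and $d=D(0,x)$. The quadratic $d$ has discriminant $q\beta^2(q-4)$, and $d(0)=q$, $d(1)=\beta^2$. So $d$ is coprime to $e$ and to $d'$ in $K[x]$.

Set $t=0$ in (17), divide by $e$, and evaluate at $\xi\in\{0,1\}$. This gives
$$2R(0,\xi)\,e'(\xi)=\pi_\xi. \tag{18}$$

Let $(\tilde P,\tilde Q,\tilde R)$ be another solution. Write $\Delta P=\tilde P-P$, and similarly for other expressions. Suppose that, for some $n\ge1$ and $f,g,\ell\in K[x]$,
$$\Delta P=f\,t^n+O(t^{n+1}),\qquad \Delta Q=g\,t^n+O(t^{n+1}),\qquad \Delta R=\ell\,t^{n-1}+O(t^{n}).$$
By (1), this holds for $n=1$, and we always have $\deg f\le3$ and $\deg\ell\le1$. We show that $f=g=\ell=0$. Uniqueness then follows by induction on $n$.

**Step 1.** Subtract the two copies of (17) and extract the coefficient of $t^{n-1}$:
$$d\,(nef-2\ell ee')=2e^2\bigl((ng-\ell')\,d+\ell d'\bigr).$$
Hence $d$ divides $e^2d'\ell$, which forces $\ell=0$. What remains is
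$$f=2eg.$$
In particular $\deg g\le1$.

**Step 2.** Now set $x=\xi\in\{0,1\}$. At this point $\tilde Q$, $\tilde P_x$ and $P$ are $O(t)$. By Step 1,
$$\Delta P=O(t^{n+1}),\qquad \Delta R=O(t^n),\qquad \Delta Z=n\,g(\xi)d(\xi)\,t^{n-1}+O(t^n).$$
Using (13) and (18), we obtain, modulo $t^{n+1}$,
$$\begin{aligned}
\Delta(QP_t)&=\Delta Q\cdot P_t+\tilde Q\cdot\Delta P_t\equiv\pi_\xi\, g(\xi)\,t^n,\\
\Delta(RP_x)&=R\cdot\Delta P_x+\Delta R\cdot\tilde P_x\equiv 2R(0,\xi)e'(\xi)g(\xi)\,t^n=\pi_\xi\, g(\xi)\,t^n,\\
\Delta(PZ)&=P\cdot\Delta Z+\Delta P\cdot\tilde Z\equiv n\,\pi_\xi\, d(\xi)g(\xi)\,t^n .
\end{aligned}$$
The first two contributions cancel in (17). Hence $n\pi_\xi d(\xi)g(\xi)=0$, and so $g(\xi)=0$.

Thus $g$ has degree at most 1 and vanishes at both 0 and 1. So $g=0$ and $f=0$. This proves (a) and (b).

## 5. Differential algebraicity

Let
$$\mathbb F=K(t,P_0,P_1,P_2,P_3,Q_0,Q_1)\subset K((t)).$$
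This field contains $M_1$, by (3). We show that it contains the coefficients of $R$ and is stable under $d/dt$.

The polynomial $D$ is coprime to $PD_x$ in $K((t))[x]$, because their resultant is non-zero at $t=0$. So (17) gives $RD_x\equiv QD_t \pmod D$, where $D_x$ is invertible modulo $D$. Together with $R_2=c$, this shows that $R\in\mathbb F[x]$. Then (17) shows that
$$QP_t-2PQ_t\in\mathbb F[x]. \tag{19}$$

The roots of $Q$ are two series of the form $\xi+O(t)$, with $\xi\in\{0,1\}$. Since $P(0,x)=e^2$, equation (13) shows that $P$ takes the value $\pi_\xi t+O(t^2)\neq0$ at these roots. Thus $P$ and $Q$ are coprime.

It follows that the $K((t))$-linear map $(f,g)\mapsto Qf-2Pg$ is injective on pairs with $\deg f\le3$ and $\deg g\le1$. Its matrix has entries in $\mathbb F$. Since $P$ and $Q$ are monic, $(P_t,Q_t)$ is such a pair, and (19) gives $P_t,Q_t\in\mathbb F[x]$.

So $\mathbb F$ is stable under $d/dt$. Its transcendence degree over $K(t)$ is at most 6. Therefore any element of $\mathbb F$ and its first six derivatives are algebraically dependent over $K(t)$. This proves (c), and completes the proof of Theorem 1. ∎

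## 6. First complement: the order is at most three

In [2, Sections 3 and 6.2], the differential equation for $M_1$ is predicted to have order 5 in general. Order 3 is obtained there for $q=4$ and for the self-dual model.

**Theorem 2.** *For indeterminate $q,\nu,w$, each of $M_1,P_j,Q_j,R_j$ satisfies a non-trivial polynomial differential equation in $t$ of order at most 3.*

*Proof.* Let $\bar K$ be an algebraic closure of $K$. Since $d$ has simple roots, $D$ has two distinct roots $x_1,x_2\in\bar K[[t]]$. Fix $i$ and put $x=x_i+\varepsilon$.

Then $P$ has a non-zero constant term in $\bar K[[t,\varepsilon]]$, so it has a square root there. With this square root in place of $Y$, equation (2) gives (15) in $\bar K[[t]]((\varepsilon))$.

In the variables $(t,\varepsilon)$, the operators $\partial_x$ and $\partial_t$ become $\partial_\varepsilon$ and $\partial_t-x_i'\,\partial_\varepsilon$. An $\varepsilon$-derivative has no residue. Hence the residue of $Q/(D\sqrt P)$, namely
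$$\kappa_i=\frac{Q}{D_x\sqrt P}\bigg|_{x=x_i},$$
does not depend on $t$. It is non-zero, because $d$ is coprime to $Q(0,x)$. Thus
$$P(t,x_i)=\frac{Q(t,x_i)^2}{\kappa_i^2\,D_x(t,x_i)^2}\qquad(i=1,2).$$

These are two independent linear equations for $P_0$ and $P_1$. By (16), $Q_1\in K(t,P_3)$. So $\mathbb F$ is algebraic over $K(t,P_2,P_3,Q_0)$, and its transcendence degree over $K(t)$ is at most 3. ∎

## 7. Second complement: triangulations

In this section $k=\mathbb Q[q,\nu]$, and $w$ takes the role of $t$. Let $T(y)$ count the maps whose non-root faces are all triangles, with weight $q^{-1}\mathcal P_M\,w^{\mathrm v(M)}$ and with $y$ marking the degree of the root face. Put $T_1=[y]T(y)$ and
$$D=q\nu^2x^2+\beta(4\beta+q)x+\beta^2+q\beta\nu(q-4)w .$$

**Theorem 3.** *There is a unique triple $(P,Q,R)$ of polynomials in $x$ over $k[[w]]$, of degrees $3,2,1$, that satisfies (2) with $w$ in place of $t$, together with*
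$$P_3=1,\qquad P(0,x)=x^2(x+\tfrac14),\qquad Q(0,x)=x(2\nu x+1).$$
*Moreover,*
$$20\nu^2qT_1-4\nu^2P_1+4\nu Q_0+(Q_1-1)(Q_1+\nu-3)+2\nu(q\nu-24\beta-6q)w=0, \tag{20}$$
$$2\nu qT_1'=R_1-q(\beta-1)+8\beta . \tag{21}$$
*Each of $T_1,P_j,Q_j,R_j$ satisfies a non-trivial polynomial differential equation in $w$ of order at most 2.*

Apart from the bound on the order, this is [2, Theorem 6]. The order expected there is 4.

*Proof.* **The conic.** We start from the deletion–contraction equation [1, Proposition 2], with edge and face weights set to 1. It concerns a series $G(u,y)\in1+w\,k[y][[u,w]]$ with $T(y)=wG(0,y)$. This series also allows faces of degree 2 at the root vertex, marked by $u$. A root face of degree 1 is bounded by a loop, so we can write $[y]G=\nu N(u)$. With $v=u(1-\nu u)/\beta$, the equation is
$$G=1+\frac{G-1}{y}-\nu N+u(G-1)+y(\nu u+\beta)NG+y^2\Bigl(q+\frac uv\Bigr)TG+\frac yv\,(wG-T).$$
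It rearranges to $y(J-I)G=(1-uyG)L$, where
$$I=\frac1{y^2}-\frac1y+qyT,\qquad J=u^2-u-\beta N-\frac wv,\qquad L=1-\frac1y-u-\nu N-\frac{yT}{v}.$$

We now take $\Lambda=k((x))[[w]]$, with subrings $\Lambda_0=k[x,1/x][[w]]$ and $\Lambda_1=k[[x,w]]$. Again $\Lambda_0\cap\Lambda_1=k[x][[w]]$. We solve $I=J=x$ with $y=1/(1-S)$ and $v=U$, that is,
$$S=-x+S^2+qyT(y),\qquad xU=-w+U\bigl(u^2-u-\beta N(u)\bigr),\qquad u=\beta U+\nu u^2 .$$
These equations determine $S\in\Lambda_1$ with zero constant term, and $u,U\in w\,k[1/x][[w]]\subset\Lambda_0$.

At these values $L=0$. We also have $qyT=x+S-S^2$ and $\beta(u+\nu N)=-\beta U-\nu(x+w/U)$. So $q\beta UL=0$ becomes
$$\beta(S^2+qSU+qU^2)-\beta S+q\nu xU=\beta x-q\nu w. \tag{22}$$
Put $\sigma=1-2S-qU$ and $\rho=-\nu x-\beta S-2\beta U$. By (9) with $(X_1,X_2)=(1,-\nu x)$, identity (10) holds. Hence so does (11).

**Existence.** At $w=0$ we have $\sigma^2=1+4x$ and $\rho=-x+O(x^2)$. Dividing coefficient by coefficient as in Section 3, now by $x+\frac14$ and by $x^2$, gives
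$$\sigma^2=4p_0h_0^2,\qquad \rho^2=p_1h_1^2 .$$
Here $p_0=x+\frac14+O(w)$ and $p_1=x^2+O(w)$ are monic of degrees 1 and 2. Each $h_i$ is a unit of $\Lambda_i$, with $h_0=1$ and $h_1=-\rho/x$ at $w=0$.

Define $P,Y,Q,R$ by the same formulas as in Section 3, so that $Y^2=4P$. We have $\sigma/h_0=(4p_0)^{1/2}\in\Lambda_1$ and $\rho/h_1=-x(p_1/x^2)^{1/2}\in\Lambda_0$, so (12) holds. As before, it follows that $Q,R\in k[x][[w]]$ and that (2) holds. At $w=0$, (14) gives $Q=x(2\nu x+1)$.

At $x=\infty$ we have $xU=-w+\beta T_1/(\nu x)+O(x^{-2})$. By (22),
$$\sigma^2=(1-qU)^2+4x-4qU^2-4q\nu(w+xU)/\beta .$$
With $a=2qw-4qT_1$ and $b=\beta(q-4)w/2$, we therefore get
$$\sigma^2=4x+1+\frac ax+O(x^{-2}),\qquad \lambda=-\nu x-\frac\beta2-\frac bx+O(x^{-2}).$$
Then (14) gives
$$\frac{\sigma Q}{Y}=2\nu x+1+\frac{3\nu a/2-6b}{x}+O(x^{-2}),\qquad \frac{\sigma R}{Y}=4b'-\frac{\nu a'}2+O(x^{-1}).$$
Write $Y/\sigma=(4P/\sigma^2)^{1/2}=x+y_0+y_1/x+O(x^{-2})$. We find that $Q$ and $R$ have degrees 2 and 1, and
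$$P_2=2y_0+\tfrac14,\qquad P_1=y_0^2+2y_1+\tfrac12y_0+\tfrac14a,\qquad R_1=4b'-\tfrac12\nu a',$$
$$Q_2=2\nu,\qquad Q_1=2\nu y_0+1,\qquad Q_0=2\nu y_1+y_0+\tfrac32\nu a-6b .$$
The formula for $R_1$ is (21). The others give
$$4\nu Q_0-4\nu^2P_1+(Q_1-1)(Q_1+\nu-3)=5\nu^2a-24\nu b,$$
which is (20).

**Uniqueness.** The quadratic $d=D(0,x)$ has discriminant $\beta^2(4-q)(4\beta^2-q)$. It does not vanish at $0$, $-\frac14$ or $-\frac1{2\nu}$. Also $\rho^2|_{x=0}=-4\beta w+O(w^2)$, so (13) holds at $\xi=0$ with $\pi_0=-\beta$.

Take $e=P(0,x)/Q(0,x)=x(x+\frac14)/(2\nu x+1)$. The coefficient of $w^0x^1$ in (17) gives (18) at $\xi=0$. Step 1 of Section 4 again gives $\ell=0$ and $f=2eg$. Since now $\deg f\le2$, the polynomial $g$ is a constant multiple of $2\nu x+1$. Step 2 at $\xi=0$ gives $g(0)=0$, so $f=g=0$.

**The order.** The roots of $Q$ are $O(w)$ and $-\frac1{2\nu}+O(w)$. At the first, $P=-\beta w+O(w^2)$. At the second, $P$ has a non-zero constant term. So $P$ and $Q$ are coprime.

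The argument of Section 5, now with $\deg f\le 2$, shows that $K(w,P_0,P_1,P_2,Q_0,Q_1)$ contains $R_0,R_1$ and is stable under $d/dw$. This field contains $T_1$, by (20). Since $Q_1=\nu P_2+1-\nu/4$, the argument of Section 6 shows that it is algebraic over $K(w,P_2,Q_0)$. Its transcendence degree over $K(w)$ is therefore at most 2. ∎
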